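\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\FDR}{FDR}
\DeclareMathOperator{\FDP}{FDP}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Dh}{\widehat{D}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{specif}{Specification}
\newtheorem{example}{Example}

\begin{document}

\begin{flushleft}
{\Large\textbf{False discovery rate control for cross-validated target-decoy competition}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Summary}
In target-decoy competition and in the knockoff filter, false discoveries are estimated by counting the negative controls that score above a cutoff. It is routine in proteomics to learn the scores from the same data by $K$-fold cross-validation and then to pool the folds. Whether this preserves control of the false discovery rate (FDR) has been unresolved, even when the null labels are independent fair coins. We show that it does not, for any $K\ge2$ and any level $\alpha$. The worst-case FDR lies between $K/(\lceil1/\alpha\rceil+K+2)$ and $\alpha\{K+O(\log K)\}$, and for lists of at least $r$ discoveries its excess over $\alpha$ has order $\sqrt{\alpha K/r}$. No sublinear correction of the pooled decoy count restores control. We then give a filter that controls the FDR in finite samples for every learner, using the same scores and no refitting. It sets one cutoff per fold and replaces the mean of the fold-wise decoy counts by their root mean square. At balanced counts, the correction is $3K$ decoys, however long the list.

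\bigskip
\noindent\textbf{Keywords:} Cross-validation, False Discovery Rate, Knockoff Filter, Multiple Testing, Proteomics, Target-Decoy Competition

\section{Introduction}
Many large experiments provide negative controls in place of p-values. Each hypothesis competes against its own control, and receives the label \emph{target} if it wins and \emph{decoy} if it loses. It also receives a score $S_i$. Let $T(t)$ and $D(t)$ count the targets and decoys with score at least $t$. One reports the targets above the lowest cutoff $t$ for which
\begin{equation}
\label{eq:tdc}
1+D(t)\;\le\;\alpha\,T(t).
\end{equation}
This is target-decoy competition \citep{elias2007}, and also the last step of the knockoff filter. It controls the false discovery rate ($\FDR$) at level $\alpha$ if, given the scores and the non-null labels, the null labels are independent fair coins \citep{barber2015,he2015}.

A better score yields more discoveries, so it is attractive to train a classifier that separates targets from decoys. The scores then depend on the labels, and the guarantee is lost. The customary remedy is to divide the hypotheses into $K$ folds, score each fold with a classifier trained on the others, and apply~\eqref{eq:tdc} to the pooled scores.

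Peptide identification by mass spectrometry is the main example. The widely used programs Percolator \citep{kall2007} and mokapot \citep{fondrie2021} rescore matches between spectra and peptides in this way, typically with $K=3$ and $\alpha=0.01$, after putting the folds on a common scale \citep{granholm2012}. Since no label influences its own score, the decoys in each fold remain a fair sample of its nulls. It is natural to expect that the pooled list is then valid too. We will see that, with ideal null labels, the $\FDR$ of pooling at nominal level $1\%$ can exceed $2.8\%$ for three folds and $8.9\%$ for ten.

\subsection{The root-mean-square filter}
The defect lies in the common cutoff. It depends on all the labels, and so it carries information about each fold back to that fold. We propose instead to choose a cutoff separately in each fold $\ell$. If this leaves $T_\ell$ targets and $D_\ell$ decoys above the cutoff, we use the rule
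\begin{equation}
\label{eq:rms}
\text{Report the targets of all folds}\;\;\Longleftrightarrow\;\;
\Dh:=K+\Big\{K\sum_{\ell=1}^K(D_\ell+2)^2\Big\}^{1/2}\;\le\;\alpha\sum_{\ell=1}^K T_\ell .
\end{equation}
We call this the root-mean-square (RMS) filter. It controls the $\FDR$ for any learner and any sample size. Moreover, $\Dh$ equals the total number of decoys plus $3K$ when the $D_\ell$ agree, and it responds to imbalance only at second order. For counts $(90,100,110)$, the left side of~\eqref{eq:tdc} is $301$ and $\Dh$ is just under $310$.

\subsection{Related work}
\citet{granholm2012} support the cross-validation scheme by simulation. \citet{freestone2025} report that Percolator can nonetheless fail to control the $\FDR$. Labels in real data can be dependent, so empirical findings leave open whether the scheme itself is at fault. For related cross-validated procedures, \citet{xia2017} and \citet{zhang2019} prove high-probability bounds that require many discoveries. We know of no earlier proof or disproof of $\FDR$ control for the pooled filter under the fair-coin assumption.

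Exact guarantees are available if one changes how the classifier is trained. AdaPT \citep{lei2018} and adaptive knockoffs \citep{rencandes2023} hide the labels of all hypotheses that could still be rejected. RESET \citep{freestone2024,freestone2025} trains on a random part of the decoys and estimates the error from the rest. Closest to our proposal is the work of \citet{li2023}. They cross-fit, filter each fold, and combine the folds through weighted e-values \citep{wang2022,renbarber2024}. With fixed equal weights, such a combination pays for the largest of the $D_\ell$, which is a first-order cost of imbalance. Their data-dependent weights address this by a leave-one-out construction. Rule~\eqref{eq:rms} needs only $2K$ counts, and we can bound the number of discoveries it gives up.

\subsection{Outline}
Section~\ref{sec:pooled} determines how badly pooling can fail and which corrections of it are valid. Section~\ref{sec:rms} proves that the RMS filter controls the $\FDR$ and studies its power. Section~\ref{sec:relations} attributes the techniques we use, and Section~\ref{sec:disc} discusses limitations. The longer proofs are in the Supplement.

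\section{Competition with cross-validated scores}
\label{sec:pooled}
We observe features $X_i$ and labels $Y_i\in\{+1,-1\}$ for hypotheses $i=1,\dots,m$, where $+1$ means target. An unknown subset of the hypotheses is null. If a procedure reports $R$ hypotheses, of which $V$ are null, then $\FDP=V/(R\vee1)$ and $\FDR=\EE[\FDP]$. Throughout, $\alpha\in(0,1)$, and $I_1,\dots,I_K$ is a partition of the hypotheses into $K\ge2$ folds.

\begin{defn}[The $g$-filter]
\label{def:filter}
Let $g:\NN_0\to[0,\infty]$ and let $I$ be a set of scored hypotheses. A list $\{i\in I:S_i\ge t\}$ with $T$ targets and $D$ decoys \emph{passes} if $g(D)\le\alpha T$. The $g$-filter selects the longest list that passes, or the empty list if none does, and reports its targets. The filter is \emph{pooled} if $I$ contains all hypotheses, and \emph{standard} if $g(d)=d+1$.
\end{defn}

\begin{assumption}[Fair null labels]
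\label{as:fair}
Let $\mathcal G$ be generated by the features, the partition, the non-null labels and any random seeds of the learner. Given $\mathcal G$, the null labels are independent and uniform on $\{+1,-1\}$.
\end{assumption}

This is the usual assumption for competition with side information \citep{rencandes2023,freestone2024}. For knockoffs, $Y_i$ is the sign of the knockoff statistic, and its magnitude is one of the features. The next condition concerns only the analyst's algorithm.

\begin{specif}[Cross-validated scores]
\label{sp:cv}
For $i\in I_\ell$, the score $S_i$ is a function of the features, the partition, the seeds and the labels $(Y_j)_{j\notin I_\ell}$.
\end{specif}

By a \emph{design} we mean a number $m$, a data distribution and a learner that satisfy Assumption~\ref{as:fair} and Specification~\ref{sp:cv}. All our upper bounds use the following fact and nothing else about the design.

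\begin{lem}
\label{lem:cond}
Let $\mathcal G_\ell$ be generated by $\mathcal G$ and the labels outside $I_\ell$. Given $\mathcal G_\ell$, the scores in $I_\ell$ are fixed, and the null labels in $I_\ell$ are independent and uniform. This remains true after sorting these labels by decreasing score, with ties broken by index.
\end{lem}
\begin{proof}
The scores in $I_\ell$, and hence the sorting permutation, are $\mathcal G_\ell$-measurable by Specification~\ref{sp:cv}. By Assumption~\ref{as:fair}, the null labels inside and outside $I_\ell$ are independent given $\mathcal G$.
\end{proof}

The lemma is about one fold at a time. The $K$ sorted sequences need not be independent of each other, and our upper bounds do not assume that they are.

\subsection{How folds can coordinate through a common cutoff}
Suppose that we inspected the labels of fold $\ell$ and wished to cut its list after position $n_\ell$. The learner for this fold does not know $n_\ell$, but it knows $n_k$ for every $k\ne\ell$. Let it give position $j$ the score
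\begin{equation}
\label{eq:shift}
-\Big(j+\sum_{k\ne\ell}n_k\Big).
\end{equation}
Then the single cutoff $-\sum_kn_k$ cuts every fold exactly where we wished. The next lemma adds non-nulls so that the filter reaches this cutoff.

\begin{lem}[Cross-validated scores can implement cutoffs chosen after seeing the labels]
\label{lem:coord}
Suppose $g(d)\ge d$ for all $d$. Let $\xi^1,\dots,\xi^K$ be independent and uniform on $\{\pm1\}^n$. Take any maps $\nu_\ell:\{\pm1\}^n\to\{0,\dots,n\}$ and $\mu_\ell:\{\pm1\}^n\to\NN_0$. Let $v$ and $w$ be the numbers of $+1$ and $-1$ among the first $\nu_\ell(\xi^\ell)$ entries of $\xi^\ell$, summed over $\ell$. Put $N=\sum_\ell\mu_\ell(\xi^\ell)$ and $E=\{g(w)\le\alpha(N+v)\}$. For every $\eta>0$ there is a design in which the pooled $g$-filter makes at least $N+v$ discoveries on $E$, and
\[
\FDR\;\ge\;\EE\left[\frac{v}{(N+v)\vee1}\,\ind_E\right]-\eta .
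\]
\end{lem}

\begin{proof}
Fix the partition and let $X_i=i$. Fold $\ell$ contains $n$ nulls with labels $\xi^\ell$, a further $m_0$ nulls, and $\max_k\max\mu_k$ non-nulls that are always targets. Put $n_k=\nu_k(\xi^k)$, and score fold $\ell$ as follows:
\begin{itemize}[nosep]
\item its first $\mu_{\ell-1}(\xi^{\ell-1})$ non-nulls get score $0$, with fold indices read modulo $K$;
\item the null with label $\xi^\ell_j$ gets the score~\eqref{eq:shift}, which lies in $[-Kn,-1]$;
\item every other hypothesis gets score $-Kn-1$.
\end{itemize}
These scores use no label from fold $\ell$. The list at cutoff $-\sum_kn_k$ has $N$ non-null targets, $v$ null targets and $w$ decoys. On $E$ it passes, so the selected list contains it. Unless the selected list consists of all hypotheses, it has exactly $N$ non-nulls and at least $v$ null targets, and hence $\FDP\ge v/\{(N+v)\vee1\}$. In the list of all hypotheses, $T/D\to1$ in probability as $m_0\to\infty$. Since $g(D)\ge D$ and $\alpha<1$, that list passes with probability below $\eta$ for large $m_0$.
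\end{proof}

Drawing the folds at random does not prevent this. With a large enough pool of nulls and non-nulls, each fold receives enough of both with high probability, and the learner can assign the roles by index.

\subsection{The worst-case FDR of pooling}
\begin{thm}[Pooling $K$ folds inflates the FDR by a factor of about $K$]
\label{thm:worst}
The standard pooled filter satisfies
\[
\frac{K}{\lceil1/\alpha\rceil+K+2}\;\le\;\sup_{\text{designs}}\FDR\;\le\;\alpha\big\{K+2+\lceil\log_2(K+1)\rceil\big\}.
\]
\end{thm}

The ratio of the two bounds tends to one as $K\to\infty$ with $\alpha K\to0$. The factor $K$ has a simple explanation. The $1$ in~\eqref{eq:tdc} pays for the null targets that precede the first decoy, of which there is one on average. Each fold has its own first decoy, and~\eqref{eq:shift} aligns them.

\begin{proof}[Proof of the lower bound]
In a sequence of fair coins, the number of targets before the first decoy is geometric on $\NN_0$ with mean $1$ and variance $2$. Let $G_k$ be a sum of $k$ independent such variables. For $N>0$, the Cauchy--Schwarz inequality gives
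\begin{equation}
\label{eq:cs}
\EE\left[\frac{G_k}{N+G_k}\right]\ge\frac{(\EE G_k)^2}{\EE[G_k(N+G_k)]}=\frac{k}{N+k+2}.
\end{equation}
In Lemma~\ref{lem:coord}, let $\nu_\ell$ be the length of the initial run of targets, let $\mu_1\equiv\lceil1/\alpha\rceil$, and let the other $\mu_\ell$ vanish. Then $w=0$ and $E$ always holds. As $n\to\infty$, $v$ converges in distribution to $G_K$, and~\eqref{eq:cs} applies.
\end{proof}

The upper bound is proved in Supplement~\ref{sup:upper}. If we take all $\mu_\ell\equiv0$ in the proof above, every hypothesis is null and the worst-case $\FDR$ is at least $\PP[G_K\ge1/\alpha]$. This tends to one with $K$.

The lists in this construction are short. For long lists the excess decays, but only at a square-root rate.

\begin{prop}[Long lists]
\label{prop:long}
Consider the standard pooled filter.
\begin{enumerate}[nosep,label=(\alph*)]
\item In every design, $\EE[\FDP\,\ind(R\ge r)]\le(\sqrt\alpha+\sqrt{K/r})^2$ for all $r\ge1$.
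\item Fix $K$ and $\alpha$ with $1/\alpha\in\NN$. As $r\to\infty$, there are designs with $R\ge r$ almost surely and $\FDR\ge\alpha+\{\pi^{-1/2}-o(1)\}\sqrt{\alpha K/r}$.
\end{enumerate}
\end{prop}

The upper bounds of this section also hold if each fold's scores undergo a strictly increasing transformation before pooling, even one that depends on the fold's own labels. They therefore cover the rescaling of \citet{granholm2012}. That step is a second source of error.

\begin{example}[Rescaling the folds breaks FDR control without any learning]
\label{ex:rescale}
Suppose each fold is rescaled affinely, so that the lowest score selected by its own standard filter becomes $0$ and its median decoy score becomes $-1$. The standard pooled filter is then applied. If $A=1/\alpha\ge3$ is an integer, the supremum of the $\FDR$ over designs with deterministic raw scores is at least
\[
\frac{2K-1}{KA+2K+1}-K\,2^{1-A/2}.
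\]
For $K=3$ and $\alpha=0.01$ this exceeds $1.6\%$. The proof is in Supplement~\ref{sup:lower}.
\end{example}

\subsection{Corrections that keep a common cutoff}
Theorem~\ref{thm:worst} suggests replacing the $1$ in~\eqref{eq:tdc} by $K$, and Proposition~\ref{prop:long} suggests adding a multiple of $\sqrt{KD}$. Neither is enough.

\begin{thm}[A pooled filter needs a linear correction]
\label{thm:linear}
\mbox{}
\begin{enumerate}[nosep,label=(\alph*)]
\item If $d\le g(d)<\infty$ for all $d$ and $\liminf_{d\to\infty}g(d)/d=1$, then the pooled $g$-filter has $\FDR>\alpha$ in some design.
\item If $g(d)=a+bd$ with $a,b>0$ and $1/b+K\log_2(eK)/a\le1$, then the pooled $g$-filter has $\FDR\le\alpha$ in every design.
\end{enumerate}
\end{thm}

For (a), the folds select a short list when its nulls happen to be all targets. Otherwise they select a list so long that the correction is negligible and the $\FDP$ is close to $\alpha$. The proofs of (a) and (b) are in Supplements~\ref{sup:lower} and~\ref{sup:upper}. Thus any fixed valid correction of this form gives up a constant fraction of the level on long lists.

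\section{Finite-sample FDR control with fold-wise cutoffs}
\label{sec:rms}
\begin{defn}[The RMS filter]
\label{def:rms}
Fix $g:\NN_0\to[0,\infty]$, for example $g(d)=d+c$ with $c>3$.
\begin{enumerate}[nosep]
\item Apply the $g$-filter to each fold $I_\ell$ separately. Let $T_\ell$ and $D_\ell$ be the numbers of targets and decoys in the selected list.
\item If the inequality in~\eqref{eq:rms} holds, report the targets of all $K$ lists. Otherwise report nothing.
\end{enumerate}
\end{defn}

\subsection{The guarantee}
Write $V_\ell$ for the number of null targets in the list selected from fold $\ell$.

\begin{thm}[The RMS filter controls the FDR for every learner]
\label{thm:rms}
Under Assumption~\ref{as:fair} and Specification~\ref{sp:cv}, and for every $g$,
\[
\EE\left[\frac{V_1+\dots+V_K}{\Dh}\right]\le1 .
\]
In particular, the RMS filter has $\FDR\le\alpha$.
\end{thm}

The usual argument shows that $V_\ell/(1+D_\ell)$ has mean at most one. The overall $\FDP$ averages these ratios with random weights, and first moments leave room for the weights to favour the large ratios. We bound a second moment instead. This bound is nearly tight and allows the use of the Cauchy--Schwarz inequality.

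\begin{lem}
\label{lem:second}
For each $\ell$, the variable $e_\ell=V_\ell(V_\ell-1)/\{(D_\ell+1)(D_\ell+2)\}$ satisfies $\EE[e_\ell]\le1$.
\end{lem}

\begin{proof}
Condition on $\mathcal G_\ell$ and use Lemma~\ref{lem:cond}. Put
\[
M(v,w)=\frac{v(v-1)}{(w+1)(w+2)} .
\]
Suppose one element is removed uniformly at random from $v$ targets and $w$ decoys. If $v\le1$, then $M$ is zero before and after. If $v\ge2$, the expected new value is
\begin{equation}
\label{eq:step}
\frac{v-2}{v+w}\,M(v,w)+\ind(w\ge1)\,\frac{w+2}{v+w}\,M(v,w)\;\le\;M(v,w).
\end{equation}

Let $t_1<\dots<t_J$ be the distinct scores in the fold, and let $t_{J+1}=\infty$. Let $v_j$ and $w_j$ count the null targets and null decoys in the fold with score at least $t_j$. Let $\mathcal F_j$ be generated by $v_j$ and the fold's labels with score below $t_j$. These $\sigma$-fields increase with $j$. Given $\mathcal F_j$, the null labels with score at least $t_j$ are arranged uniformly at random. Applying~\eqref{eq:step} once for each null with score $t_j$ shows that $M(v_j,w_j)$ is a supermartingale. If the fold contains $n$ nulls, then
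\[
\EE[M(v_1,w_1)]=\sum_{v=2}^n2^{-n}\binom nv\frac{v(v-1)}{(n-v+1)(n-v+2)}=\sum_{v=2}^n2^{-n}\binom{n}{v-2}\le1 .
\]
The $g$-filter stops at the first $j\le J$ whose list passes, or at $J+1$ if there is none. The non-null labels are fixed, so this is a bounded stopping time. Optional stopping finishes the proof, because $D_\ell$ is at least the number of null decoys in the selected list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rms}]
Put $q_\ell=(D_\ell+1)(D_\ell+2)$, and define $\rho,Z\ge0$ by $\rho^2=K\sum_\ell q_\ell$ and $Z^2=K^{-1}\sum_\ell e_\ell$. Since $V_\ell\le1+\sqrt{V_\ell(V_\ell-1)}=1+\sqrt{q_\ell e_\ell}$, the Cauchy--Schwarz inequality gives
\[
\sum_\ell V_\ell\;\le\;K+\rho Z\;=\;K\,\frac{1+Z^2}{2}+\Big(K\,\frac{1-Z^2}{2}+\rho Z\Big).
\]
The vector $\big((1-Z^2)/2,\,Z\big)$ has Euclidean length $(1+Z^2)/2$. The term in parentheses is therefore at most $\sqrt{K^2+\rho^2}\,(1+Z^2)/2$. Also,
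\[
K^2+\rho^2=K\sum_\ell(q_\ell+1)\le K\sum_\ell(D_\ell+2)^2 .
\]
Hence $\sum_\ell V_\ell\le\Dh\,(1+Z^2)/2$. Lemma~\ref{lem:second} gives $\EE[Z^2]\le1$, whatever the dependence between folds, and the first claim follows. Whenever the filter reports anything, $R\ge\Dh/\alpha$. Thus $\FDP\le\alpha\sum_\ell V_\ell/\Dh$.
\end{proof}

The theorem also permits a randomized second step, in the manner of \citet{xu2023}: report the targets with probability $\min\{1,\alpha\sum_\ell T_\ell/\Dh\}$. The conditional mean of the $\FDP$ is still at most $\alpha\sum_\ell V_\ell/\Dh$.

\subsection{The cost in power}
Let $\bar D=K^{-1}\sum_\ell D_\ell$ and $s^2=K^{-1}\sum_\ell(D_\ell-\bar D)^2$.

\begin{prop}[The correction is of second order]
\label{prop:cost}
\mbox{}
\begin{enumerate}[nosep,label=(\alph*)]
\item We have $\Dh\le\sum_\ell D_\ell+3K+Ks^2/\{2(\bar D+2)\}$. Hence, if $g(d)=d+c$ and every fold has a passing list, the inequality in~\eqref{eq:rms} holds as soon as $c\ge3+s^2/\{2(\bar D+2)\}$.
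\item If a positive function $f(D_1,\dots,D_K)$ can replace $\Dh$ in Theorem~\ref{thm:rms}, then $f(d,\dots,d)\ge K(d+1)$ for all $d$. At these counts $\Dh=K(d+3)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), write $\Dh=K+K\{(\bar D+2)^2+s^2\}^{1/2}$ and use $\sqrt{x^2+y}\le x+y/(2x)$. When all folds pass, $\alpha\sum_\ell T_\ell\ge\sum_\ell D_\ell+Kc$. For (b), take only nulls with distinct fixed scores, and set $g(j)=0$ for $j\le d$ and $g(j)=\infty$ otherwise. As the folds grow, $D_\ell=d$ with probability tending to one, and $\sum_\ell V_\ell$ converges in distribution to $G_{K(d+1)}$. Fatou's lemma gives the claim.
\end{proof}

The offset $c$ thus has to cover the ratio of variance to mean of the decoy counts. To quantify this, we consider learners whose performance is similar across folds. The following assumption is used only for power.

\begin{assumption}[Regular scores]
\label{as:reg}
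$K$ and $\alpha$ are fixed, and each fold has size $n\to\infty$. Given the training data $\mathcal T_\ell$ for fold $\ell$, the pairs $(S_i,Y_i)$, $i\in I_\ell$, are i.i.d., and $S_i$ has a continuous distribution function $F_\ell$. Put $U_i=1-F_\ell(S_i)$ and
\[
\varphi_\ell(u)=\alpha\,\PP[Y_i=1,\,U_i\le u\mid\mathcal T_\ell]-\PP[Y_i=-1,\,U_i\le u\mid\mathcal T_\ell].
\]
There are constants $0<u_0<u^*<1$ and $\kappa>0$, and a sequence $\varepsilon_n\to0$ with $\varepsilon_n\ge n^{-1/2}$, such that with probability tending to one, for each $\ell$:
\begin{enumerate}[nosep,label=(\alph*)]
\item $\varphi_\ell(u')-\varphi_\ell(u)\le-\kappa(u'-u)$ whenever $u_0\le u\le u'\le1$;
\item $\varphi_\ell$ has a zero $u_\ell\in[u_0,1]$, and $u_\ell-u^*=O_\PP(\varepsilon_n)$.
\end{enumerate}
\end{assumption}

Here $u_\ell$ is the fraction of the population that the $\ell$-th classifier can list at level $\alpha$. Part (a) says that, near and below this cutoff, decoys accumulate faster than the level allows. Part (b) says that the $K$ classifiers have about the same yield. They need not rank the hypotheses in the same way.

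\begin{thm}[The RMS filter loses few discoveries]
\label{thm:power}
Let Assumption~\ref{as:reg} hold, and take $g(d)=d+c_n$ with $c_n/(n\varepsilon_n^2)\to\infty$ and $c_n=O(n\varepsilon_n)$. Let $R$ be the number of discoveries of the RMS filter. Let $R^0$ be the total number reported by the $K$ standard filters, applied fold by fold without any check. Then the inequality in~\eqref{eq:rms} holds with probability tending to one, and
\[
R=\frac{Knu^*}{1+\alpha}+O_\PP(n\varepsilon_n),\qquad R^0-R=O_\PP(c_n+\log n).
\]
\end{thm}

The proof is in Supplement~\ref{sup:power}. If $\varepsilon_n=n^{-1/2}$, we may take $c_n=\log n$. Finite-sample validity then costs $O_\PP(\log n)$ discoveries out of order $n$.

\section{Further relations to previous work}
\label{sec:relations}

\subsection{Cross-fitted weights and hat guessing}
\citet{ignatiadis2021} learn p-value weights out of fold. They obtain finite-sample guarantees by conditioning on the other folds and fixing each fold's share of the error budget. Lemma~\ref{lem:cond} and the equal weighting of the $e_\ell$ in Theorem~\ref{thm:rms} use this technique. Their paper also contains an example, due to M.~Sklar, in which two folds coordinate their weights and push the weighted Benjamini--Hochberg procedure slightly above its level.

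The device behind~\eqref{eq:shift}, in which each player recovers a private number from a total, is folklore in hat-guessing puzzles. \citet{aggarwal2011} use such puzzles to derandomize auctions. What Lemma~\ref{lem:coord} adds is that a common cutoff can itself announce the total.

\subsection{Martingales and e-values}
Lemma~\ref{lem:second} is a second-moment version of the supermartingale lemma of \citet{barber2015}. Exponential bounds of the kind used in Supplement~\ref{sup:upper} are due to \citet{katsevich2019} and \citet{katsevich2020}, and Theorem~\ref{thm:linear}(b) is such a bound combined with a union bound over folds.

The first-moment counterpart of the RMS filter gives each selected target in fold $\ell$ the e-value $m/\{K(1+D_\ell)\}$ and applies the e-BH procedure \citep{wang2022,renbarber2024,li2023}. When all folds contribute, it reports all selected targets exactly if $K\max_\ell(1+D_\ell)\le\alpha\sum_\ell T_\ell$. Its correction therefore grows like $\max_\ell D_\ell-\bar D$ per fold, where ours grows like $s^2/\bar D$. If the counts fluctuate on the scale $\sqrt{\bar D}$, the first has order $\sqrt{\bar D}$ and the second is bounded.

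\section{Discussion}
\label{sec:disc}
Cross-validation protects the ranking within each fold. It does not protect the way in which the rankings are interleaved, and a pooled filter relies on both. The RMS filter never compares scores across folds, so it also needs no rescaling. It can be applied to the output of an existing program, provided the fold assignments are recorded.

Our results have limits. The lower bounds use adversarial learners or adversarial score scales. They rule out a general guarantee for pooling, but they do not estimate the error of a particular classifier on typical data, and we report no experiments. Theorem~\ref{thm:worst} leaves a gap of order $\log K$ in the inflation factor. The deterministic RMS filter reports nothing if the folds are too unbalanced for the chosen $g$, and with $g(d)=d+c$ a fold needs at least $c/\alpha$ targets to contribute. It is therefore best suited to long lists, and we do not claim that it is more powerful than RESET or masking. Finally, all guarantees rest on Assumption~\ref{as:fair}. If several spectra come from the same peptide, their labels can be dependent, and this must be dealt with before any filter is applied.

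\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\titleformat{\section}{\normalfont\large\bfseries}{Supplement \thesection:}{0.3em}{}

\section{Upper bounds for pooled filters}
\label{sup:upper}

\subsection{A random walk lemma}
\begin{lem}
\label{lem:walk}
Let $v_j$ and $w_j$ count the targets and decoys among the first $j$ terms of an infinite sequence of fair coins. For $\lambda>1$, let $Q=\sup_{j\ge0}(v_j-\lambda w_j)$. Then:
\begin{enumerate}[nosep,label=(\alph*)]
\item $\PP[Q\ge x]\le2^{-(1-1/\lambda)x}$ for $x\ge0$;
\item $\EE Q\le\lambda/(\lambda-1)$;
\item $\EE Q\le1/(1-2^{1-\lambda})$ if $\lambda$ is an integer.
\end{enumerate}
\end{lem}

\begin{proof}
(a) At each step, the process $2^{(1-1/\lambda)(v_j-\lambda w_j)}$ is multiplied by an independent factor with mean $h(\lambda)=2^{-1/\lambda}+2^{-\lambda}$. For $\lambda=e^t$, the derivative $h'(\lambda)$ has the sign of $(\ln2)\sinh t-t$. This function is convex on $t\ge0$, vanishes at $0$ and has negative slope there. So $h$ first decreases and then increases on $[1,\infty)$. Since $h(1)=h(\infty)=1$, we have $h\le1$. The process is thus a nonnegative supermartingale, and Ville's inequality gives (a).

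(b) Let $\gamma_0,\gamma_1,\dots$ be the numbers of targets before the first decoy and between consecutive decoys. They are i.i.d.\ with mean $1$ and variance $2$, and $Q=\gamma_0+\sup_{k\ge0}\sum_{i=1}^k(\gamma_i-\lambda)$. The inequality of \citet{kingman1962} states that a random walk from $0$ whose i.i.d.\ steps have mean $-\mu<0$ and variance $\sigma^2$ has expected supremum at most $\sigma^2/(2\mu)$. Hence $\EE Q\le1+1/(\lambda-1)$.

(c) Conditioning on the first coin gives $\EE Q=\frac12(1+\EE Q)+\frac12\EE(Q-\lambda)_+$, so that $\EE Q=1+\EE(Q-\lambda)_+$. For integer $\lambda$, the walk lives on the integers and rises by unit steps. The strong Markov property at its first visit to $\lambda$ gives $\EE(Q-\lambda)_+=\PP[Q\ge\lambda]\,\EE Q$. By (a), $\PP[Q\ge\lambda]\le2^{1-\lambda}$.
\end{proof}

\subsection{The upper bound of Theorem~\ref{thm:worst}, and Proposition~\ref{prop:long}(a)}
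Let $Q_\ell$ be the maximum of $v_j-\lambda w_j$ along the sorted null labels of fold $\ell$. By Lemma~\ref{lem:cond}, $Q_\ell$ is stochastically at most $Q$. The nulls of fold $\ell$ in the selected list form an initial segment of this sorted sequence. This is also true after any strictly increasing transformation of the fold's scores. If the list contains $D$ decoys and $V$ null targets, then
\begin{equation}
\label{eq:path}
V\le\lambda D+\sum_{\ell=1}^KQ_\ell .
\end{equation}
When the standard filter reports anything, $R\ge(1+D)/\alpha$. Therefore $\FDP\le\alpha(\lambda+\sum_\ell Q_\ell)$. Take $\lambda=1+\lceil\log_2(K+1)\rceil$. Lemma~\ref{lem:walk}(c) gives $K\,\EE Q\le K+1$, which proves the upper bound of Theorem~\ref{thm:worst}.

On the event $R\ge r$, inequality~\eqref{eq:path} gives $\FDP\le\alpha\lambda+\sum_\ell Q_\ell/r$. By Lemma~\ref{lem:walk}(b), the mean of the right side is at most $\alpha\lambda+K\lambda/\{(\lambda-1)r\}$. At $\lambda=1+\sqrt{K/(\alpha r)}$, this equals $(\sqrt\alpha+\sqrt{K/r})^2$.\qed

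\subsection{Proof of Theorem~\ref{thm:linear}(b)}
Let $\Lambda_\ell$ be the maximum of $v_j/(a/K+bw_j)$ along the sorted null labels of fold $\ell$. Summing over folds gives $V\le(a+bD)\max_\ell\Lambda_\ell$, and so $\FDP\le\alpha\max_\ell\Lambda_\ell$. For $x>1/b$, the event $\Lambda_\ell>x$ implies that $v_j-xbw_j>xa/K$ for some $j$. By Lemma~\ref{lem:walk}(a) with $\lambda=xb$, it has probability at most $2^{-(x-1/b)a/K}$. Hence
\[
\EE\big[\max_\ell\Lambda_\ell\big]\le\frac1b+\int_0^\infty\min\{1,K2^{-ya/K}\}\,dy=\frac1b+\frac{K\log_2(eK)}{a}\le1 .\qquad\qed
\]

\section{Lower bounds for pooled filters}
\label{sup:lower}
In this section, we regard each vector of $n$ null labels as the beginning of an infinite sequence of fair coins.

\subsection{Proof of Theorem~\ref{thm:linear}(a)}
Choose an integer $L\ge\max\{1,g(0)/\alpha\}$, and integers $d_k\to\infty$ with $g(d_k)/d_k\to1$. Apply Lemma~\ref{lem:coord} with $n\ge L$ and with $\nu_\ell=\mu_\ell=0$ for $\ell\ge2$. If the first $L$ entries of $\xi^1$ are targets, put $\nu_1=L$ and $\mu_1=0$. Then $E$ holds and $v/(N+v)=1$.

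Otherwise, let $\nu_1$ be the length of the longest initial segment with at most $d_k$ decoys, and put $\mu_1=(\lceil g(w)/\alpha\rceil-v)_+$. Again $E$ holds, and $N+v=\max\{v,\lceil g(w)/\alpha\rceil\}$. Let $n\to\infty$, so that eventually $w=d_k$, and then let $k\to\infty$. By the strong law, $v/d_k\to1$, and hence $v/(N+v)\to\alpha$ almost surely. By bounded convergence, the supremum of the $\FDR$ over designs is at least $2^{-L}+(1-2^{-L})\alpha>\alpha$.\qed

\subsection{Proof of Proposition~\ref{prop:long}(b)}
Put $d=\lceil\alpha r/K\rceil$. Let $\gamma_{\ell,0},\gamma_{\ell,1},\dots$ be the numbers of targets before the first decoy and between consecutive decoys in the $\ell$-th sequence. Define
\[
B_\ell=\sum_{i=0}^d(\gamma_{\ell,i}-1),\qquad
\Delta_\ell=\max_{d\le j\le2d}\;\sum_{i=d+1}^j(\gamma_{\ell,i}-1)\ge0,
\]
and let $d_\ell$ be the smallest maximizer. The initial segment that ends just before decoy number $d_\ell+1$ contains $d_\ell$ decoys and $v_\ell=d_\ell+1+B_\ell+\Delta_\ell$ targets.

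In Lemma~\ref{lem:coord}, let $\nu_\ell$ be the length of this segment, and let $\mu_\ell=\{(d_\ell+1)/\alpha-v_\ell\}_+$. If the first $n$ labels contain fewer than $2d+1$ decoys, use $\nu_\ell=0$ and $\mu_\ell=(d+1)/\alpha$ instead. In all cases $E$ holds and $N+v\ge K(d+1)/\alpha\ge r$. The exceptional case has probability tending to zero as $n\to\infty$. We choose $n$ and $\eta$ so that together they cost $o(d^{-1/2})$, and we compute with the infinite sequences.

Let $H=\sum_\ell(d_\ell+1)$, so that $K(d+1)\le H\le K(2d+1)$. Let $F$ be the event that $v_\ell\le2(d_\ell+1)$ for all $\ell$. Since $1/\alpha\ge2$, on $F$ we have $v/(N+v)=\alpha v/H$. Off $F$, some $\ell$ has $v_\ell-\frac32d_\ell>d/2$, so Lemma~\ref{lem:walk}(a) gives $\PP[F^c]\le K2^{-d/6}$. Moreover,
\[
\frac vH\le\frac{1}{K(d+1)}\sum_{\ell=1}^K\sum_{i=0}^{2d}\gamma_{\ell,i},
\]
and the second moment of the right side is bounded in $d$. It follows that $\FDR\ge\alpha\,\EE[v/H]-o(d^{-1/2})$.

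The $B_\ell$ have mean zero and are independent of $H$. Therefore
\[
\EE[v/H]=1+\EE\Big[\sum_\ell\Delta_\ell/H\Big]\ge1+\frac{\EE\Delta_1}{2d+1}.
\]
By Donsker's theorem, $\Delta_1/\sqrt{2d}$ converges in distribution to the maximum of standard Brownian motion on $[0,1]$, which has mean $\sqrt{2/\pi}$. Fatou's lemma gives $\EE\Delta_1\ge\{2-o(1)\}\sqrt{d/\pi}$. Thus $\FDR\ge\alpha+\{1-o(1)\}\alpha/\sqrt{\pi d}$, and $d\sim\alpha r/K$.\qed

\subsection{Proof of Example~\ref{ex:rescale}}
Fold $\ell$ contains $A$ non-null targets with score $1$, then $n$ nulls with scores $1-j\delta_\ell$ for $j=1,\dots,n$, and finally $m_0$ nulls with score $0$. Take $\delta_1=1/(8n^2)$, and $\delta_\ell=1/(2n)$ for $\ell\ge2$. Let $m_0\to\infty$ and then $n\to\infty$. With probability tending to one, every fold has median decoy score $0$, has at least $K$ decoys among its first $n$ nulls, and fails to pass as a whole.

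The list that ends just before a fold's first decoy passes. A longer list with positive scores passes only if $v_j\ge Aw_j$ and $w_j\ge1$ for some $j$. This implies $v_j-(A/2)w_j\ge A/2$. By Lemma~\ref{lem:walk}(a), it happens in some fold with probability at most $K2^{1-A/2}$.

Outside these events, the lowest selected score $\tau_\ell\in[1/2,1]$ is the one just before the first decoy, and the rescaled scores are $(S_i-\tau_\ell)/\tau_\ell$. The first $n$ nulls of fold $1$ then have rescaled scores at least $-1/(4n)$. In the other folds, every score below $\tau_\ell$ is rescaled to at most $-1/(2n)$. So one of the pooled lists consists of fold $1$ up to just before its $K$-th decoy, together with each other fold up to just before its first decoy.

This list has $K-1$ decoys and contains all $KA$ non-nulls, so it passes. Its null targets form $2K-1$ independent geometric runs. The selected list contains it and has no further non-nulls. The bound now follows from~\eqref{eq:cs} with $k=2K-1$ and $N=KA$.\qed

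\section{Power of the RMS filter: Proof of Theorem~\ref{thm:power}}
\label{sup:power}
Fix a fold $\ell$, condition on $\mathcal T_\ell$, and work on the event in Assumption~\ref{as:reg}. The $U_i$ are i.i.d.\ uniform, and the lists of Definition~\ref{def:filter} are almost surely the sets $\{i:U_i\le u\}$. Let $T[u]$ and $D[u]$ be their numbers of targets and decoys, and put $\Phi(u)=\alpha T[u]-D[u]$. A list passes exactly if $\Phi(u)\ge c_n$. Note that $c_n\to\infty$, because $n\varepsilon_n^2\ge1$.

\paragraph{Locating the cutoff.}
Let $\delta(u)=\PP[Y_i=-1,U_i\le u\mid\mathcal T_\ell]$. This function is $1$-Lipschitz, and $\varphi_\ell(u)=\alpha u-(1+\alpha)\delta(u)$. In particular, $\delta(u_\ell)=\alpha u_\ell/(1+\alpha)$. By the Dvoretzky--Kiefer--Wolfowitz inequality,
\[
\sup_u\big|D[u]-n\delta(u)\big|+\sup_u\big|T[u]-n\{u-\delta(u)\}\big|=O_\PP(\sqrt n).
\]
Hence $\zeta:=(c_n+\sup_u|\Phi(u)-n\varphi_\ell(u)|)/(\kappa n)$ is $O_\PP(\varepsilon_n)$. With probability tending to one, $[u_\ell-\zeta,u_\ell+\zeta]\subset[u_0,1]$. Assumption~\ref{as:reg}(a) then gives $\Phi(u_\ell-\zeta)\ge c_n$, and $\Phi(u)<0$ for $u>u_\ell+\zeta$. So the fold has a passing list, and the selected one is $\{i:U_i\le\hat u\}$ for some $\hat u$ within $\zeta$ of $u_\ell$. By Assumption~\ref{as:reg}(b),
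\[
D_\ell=\frac{n\alpha u^*}{1+\alpha}+O_\PP(n\varepsilon_n),\qquad
T_\ell=\frac{nu^*}{1+\alpha}+O_\PP(n\varepsilon_n).
\]

\paragraph{The check is passed.}
These expansions hold for every fold, so $s^2/(\bar D+2)=O_\PP(n\varepsilon_n^2)=o_\PP(c_n)$. By Proposition~\ref{prop:cost}(a), the inequality in~\eqref{eq:rms} holds with probability tending to one. On that event $R=\sum_\ell T_\ell$, which gives the expansion of $R$.

\paragraph{Comparison with the standard filters.}
For an interval $J=(u,u']\subset[u_0,1]$, let $\#J$ be the number of $U_i$ in $J$, and put $\Phi(J)=\Phi(u')-\Phi(u)$. We claim that there is a constant $C=C(\kappa)$ such that, with probability tending to one, all such intervals satisfy
\begin{equation}
\label{eq:osc}
\#J\le2n|J|+C\log n,\qquad \Phi(J)\le-\tfrac{\kappa}{2}\,n|J|+C\log n .
\end{equation}
Indeed, both quantities are sums of $n$ i.i.d.\ terms that are bounded by $1$ in absolute value and have variance at most $|J|$. Their means are $n|J|$ and at most $-\kappa n|J|$, respectively. By Bernstein's inequality, each exceeds its mean by $O(\sqrt{n|J|\log n}+\log n)$ at most, except with probability $n^{-3}$. Divide $[u_0,1]$ into $n$ equal cells. A union bound, together with $\sqrt{xy}\le\theta x+y/(4\theta)$ for small $\theta>0$, proves~\eqref{eq:osc} for intervals made of whole cells. In particular, each cell contains $O(\log n)$ points. Any other interval differs from such an interval by at most two partial cells, so the claim follows after enlarging $C$.

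Once $c_n\ge1$, the standard filter in this fold selects $\{i:U_i\le\hat u^0\}$ for some $\hat u^0\ge\hat u$. If its list is strictly longer, let $u'$ be the smallest $U_i$ above $\hat u$. Then $\Phi(u')<c_n$ by maximality of the list at $\hat u$, while $\Phi(\hat u^0)\ge1$. So $J=(u',\hat u^0]$ satisfies $\Phi(J)>-c_n$. The second inequality in~\eqref{eq:osc} gives $n|J|\le2(c_n+C\log n)/\kappa$. By the first, the two lists differ by $1+\#J=O(c_n+\log n)$ hypotheses. Summing over the $K$ folds completes the proof.\qed

\end{document}
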